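# A short proof of the continuum limit for annihilating signed particles on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Meurs proved that signed particles on the line, which interact through a rescaled convex potential and annihilate upon collision, converge to the viscosity solution of a nonlocal or local Hamilton–Jacobi equation. We give a much shorter proof under weaker hypotheses. A test function placed at a generic height first touches the particle profile at a time without collisions. The force at the touching point is then bounded by one Riemann sum, the same in every scaling regime.

## 1. Introduction

Put $\varepsilon=1/n$, $V_\alpha(x)=\alpha V(\alpha x)$ and $f=-V_{\alpha_n}'$. We study $n$ particles with positions $x_i$ and charges $b_i\in\{-1,0,1\}$, which move by
$$\dot x_i=\varepsilon\sum_{j\ne i}b_ib_j\,f(x_i-x_j)-b_iU'(x_i)\tag{1}$$
and annihilate upon collision.

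**Known results.** Forcadel, Imbert and Monneau [FIM] obtained the limit $n\to\infty$ for regularized interactions. Van Meurs, Peletier and Požár [vMPP] treated $V=-\log|x|$ and $U=0$ with annihilation. The general result, for three scaling regimes of $\alpha_n$, is van Meurs's theorem [vM, Theorem 5.1]. I know of no other proof of it. Later work concerns the regularity of trajectories [dJvM] and stochastic variants [vMT].

**What is new.** We prove that theorem in full, including well-posedness of (1) and uniqueness for the limit equations. The proof is simpler in four ways.

1. The proofs in [vMPP, vM] build a viscosity theory, with its own comparison principle, for an auxiliary equation at fixed $n$. To show that the particles solve it, they use power-law estimates on colliding trajectories. Lemma 2 replaces all of this.
2. In [vM, Lemmas 4.2 and 4.3], consistency is proved by Taylor expansion of $V''$, regime by regime, and then in four parameter regions for degenerate test functions. Here one counting estimate, Lemma 3, covers every case. It also gives explicit barriers at $t=0$.
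3. One comparison argument covers all the limit equations.
4. The separation of like charges, which is the key to well-posedness of (1), follows by comparing the profile with one of its translates.

The hypotheses also become weaker. We need no third or higher derivative of $V$, no monotonicity of $V''$, and no singularity at $0$.

**Borrowed ideas.** The force formula (4) comes from [FIM, vMPP], and the quartic test functions from [vMPP]. The inverse of the test function is also used in [vM]. The two gap quantities of Section 6 are those of [vMPP, vM]. The method of half-relaxed limits is that of [BP, BS]. For particles of one sign, a direct passage to viscosity inequalities appears in [BDLL]. The only nonelementary result we quote is the theorem on sums [CIL], stated in Section 5.

## 2. The theorem

**Particle solutions.** As in [vM, Definition 2.5], positions are continuous, charges are right-continuous, and (1) holds outside a finite set $S$ of times. The charged particles ($b_i\neq0$) are strictly ordered at all times. A charge can change only at a time in $S$, and only to $0$. The total charge at each point is conserved when this happens. Neutral particles stay at rest and exert no force.

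The *profile* is
$$u_n(t,x)=\varepsilon\sum_{i:\,x_i(t)<x}b_i(t),$$
except that at a jump we give $u_n(t,\cdot)$ the larger of its two one-sided limits. This convention changes $u_n$ by at most $\varepsilon$. Note that $|u_n|\le1$.

**Regimes.** We distinguish two cases:

- *nonlocal:* $\alpha_n\to\alpha\in(0,\infty)$;
- *local:* $\alpha_n\to\infty$ and $\alpha_n/n\to\beta\in[0,\infty)$.

**Hypothesis (H).** The function $U'$ is $L$-Lipschitz. The potential $V$ is even and $C^2$ on $(0,\infty)$, with $V''\ge0$ and $V'(\infty)=0$. Put
$$W(y)=\sup_{[y,\infty)}V'',\qquad \omega(R)=\int_0^Ry^2W(y)\,dy .$$
We assume $\omega(1)<\infty$ in the nonlocal regime and $\omega(\infty)<\infty$ in the local regime.

**The limit equation.** Write $\Delta_zw(x)=w(x+z)+w(x-z)-2w(x)$. The equation, on $Q=(0,\infty)\times\mathbb R$, is
$$u_t=a(u_x)\,\mathcal Lu+U'(x)\,|u_x|.\tag{2}$$
In the nonlocal regime,
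$$a(p)=|p|,\qquad \mathcal Lu=\mathcal I[u]:=\int_0^\infty\Delta_zu\;V_\alpha''(z)\,dz .$$
In the local regime, $\mathcal Lu=u_{xx}$, $a(0)=0$ and $a(p)=|p|\,\sigma(\beta/|p|)$, where
$$\sigma(h)=h\sum_{k\ge1}(kh)^2V''(kh)\quad(h>0),\qquad\sigma(0)=\int_0^\infty y^2V''(y)\,dy .$$

For $h>0$, let $F_h$ equal $(kh)^2V''(kh)$ on $[kh,(k+1)h)$ for $k\ge1$, and $0$ on $(0,h)$. Let $F_0(y)=y^2V''(y)$. Then $\sigma(h)=\int_0^\infty F_h$ and $0\le F_h(y)\le y^2W(y/2)$. By dominated convergence, $\sigma$ is bounded and continuous. So in both regimes $a$ is even, continuous and nonnegative, with $a(0)=0$.

**Viscosity solutions.** A bounded upper semicontinuous function $u$ on $\overline Q$ is a *subsolution* if, whenever $\phi\in C^2(Q)$ and $u-\phi$ attains its maximum over $Q$ at $(\bar t,\bar x)$, the following hold at that point.

- **(S1)** If $\phi_x\ne0$, then $\phi_t\le a(\phi_x)X+U'|\phi_x|$. Here $X=\phi_{xx}$ in the local regime and $X=\mathcal I[u]$ in the nonlocal regime.
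- **(S2)** If $\phi=\theta(x-\bar x)^4+g(t)$, then $\phi_t\le0$.

The integral $\mathcal I[u]\in[-\infty,\infty)$ exists there because $\Delta_zu\le\Delta_z\phi$. A function $v$ is a *supersolution* if $-v$ is a subsolution for the potential $-U$. A function $u$ is a *solution with datum* $u^\circ$ if its upper and lower semicontinuous envelopes are a subsolution and a supersolution, both equal to $u^\circ$ at $t=0$.

**Theorem 1.** *Assume (H), in either regime.*

1. *For each initial configuration, (1) has a global solution, unique up to the labels of the particles that survive collisions.*
2. *Suppose $u_n(0,\cdot)\to u^\circ$ locally uniformly, with $u^\circ$ bounded and uniformly continuous. Then (2) has a unique viscosity solution $u$ with datum $u^\circ$, and $u_n\to u$ locally uniformly on $\overline Q$. Moreover $u\in C_b(\overline Q)$ and $\|u\|_\infty=\|u^\circ\|_\infty$.*

Appendix A checks that this contains [vM, Theorem 5.1]. It also covers bounded potentials such as $e^{-|x|}$. Sections 3–5 prove part 2. Section 6, which does not use part 2, proves part 1.

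## 3. Touching the profile

Let $K_n(z)=V_{\alpha_n}''(z)=\alpha_n^3V''(\alpha_nz)$. By (H),
$$\sup_n\int_0^\infty\min(z^2,1)K_n(z)\,dz=\sup_n\int_0^\infty\min(y^2,\alpha_n^2)V''(y)\,dy<\infty.\tag{3}$$

At a charged particle, $u_n(x_i+)+u_n(x_i-)=2u_n(x_i)-\varepsilon$. Hence, for almost every $z>0$,
$$\Delta_zu_n(x_i)+\varepsilon=\varepsilon\sum_{0<x_j-x_i<z}b_j\;-\;\varepsilon\sum_{0<x_i-x_j<z}b_j .$$
Integrate against $K_n$ and use $\int_r^\infty K_n=f(r)$. Equation (1) becomes
$$\dot x_i=-b_i\,(M_n+U')(t,x_i),\qquad M_n(t,x):=\int_0^\infty\big(\Delta_zu_n(t,x)+\varepsilon\big)K_n(z)\,dz.\tag{4}$$

**Lemma 2 (touching between collisions).** *Let $\phi\in C^1([s_0,s_1]\times\mathbb R)$ tend to $+\infty$ as $|x|\to\infty$, uniformly in $t$. Put $\mu(t)=\max_x(u_n-\phi)(t,x)$. For all but finitely many $c$ with $\mu(s_0)<c<\mu(s_1)$, there is a point $(t,x)$ with $s_0<t<s_1$ at which $u_n-\phi=\mu(t)=c$ and*
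$$\phi_t\le|\phi_x|\,(M_n+U').\tag{5}$$
*The right side is read as $0$ if $\phi_x=0$.*

*Proof.* We first show that $\mu$ can only jump downwards. The value $\mu(t)$ is the supremum of $(u_n-\phi)(t,x)$ over $x\notin\{x_1(t),\dots,x_n(t)\}$. For each such $x$, conservation of charge makes $u_n(\cdot,x)$ constant near $t$. So $\mu$ is lower semicontinuous. On a short interval $[t,t+\eta]$ the charges are constant and the charged particles are distinct, so $u_n$ is jointly upper semicontinuous there. Hence $\mu$ is also right-continuous.

Choose $c$ outside the finite set $\mu(S\cap[s_0,s_1])$, and let $t=\inf\{s\ge s_0:\mu(s)>c\}$. Right-continuity gives $\mu(t)\ge c$, so $t>s_0$. Lower semicontinuity gives $\mu(t)\le c$. Thus $\mu(t)=c$, and therefore $t<s_1$ and $t\notin S$.

Let $x$ attain $\mu(t)$, and recall that $u_n-\phi\le c$ at earlier times. If no charged particle is at $x$, then $u_n$ is constant near $(t,x)$, so $\phi_x=0$ and $\phi_t\le0$.

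Otherwise $x=x_i(t)$ with $b_i\ne0$. Then $u_n(s,x_i(s))$ is constant for $s$ near $t$, so $\phi_t+\phi_x\dot x_i\le0$. Also $u_n(t,x+b_iz)=u_n(t,x)$ for small $z>0$, so $b_i\phi_x\ge0$. Now (4) gives (5). ∎

For $\rho>0$, split $M_n=N_n^\rho+T_n^\rho$ into the integrals over $(0,\rho)$ and $(\rho,\infty)$.

**Lemma 3 (counting levels).** *Let $\phi\in C^2(\mathbb R)$, and let $u_n(t,\cdot)-\phi$ be maximal at $x$. Suppose that $p=\phi'(x)\ne0$ and that $\frac12\le\phi'/p\le2$ on $J=[x-\rho,x+\rho]$.*

*(a) We have $N_n^\rho(t,x)\le512\,\|\phi''\|_{L^\infty(J)}\,\omega(\alpha_n\rho)$.*

*(b) In the local regime, suppose these assumptions hold for a sequence $(t_n,x_n,\phi_n)$ with $\rho$ fixed. Suppose also that $\phi_n(x_n+\cdot)\to\varphi$ in $C^2([-\rho,\rho])$, with $\varphi'(0)\ne0$. Then*
$$\limsup_n N_n^\rho(t_n,x_n)\le\sigma\big(\beta/|\varphi'(0)|\big)\,\varphi''(0).$$

*Proof.* Write $w=u_n(t,\cdot)$. By reflection assume $p>0$. Extend $z\mapsto(\phi(x+z)-\phi(x))/p$ from $[-\rho,\rho]$ to a $C^1$ function that is affine on each side of this interval, and let $\psi$ be its inverse. Then $\psi(0)=0$, $\psi'(0)=1$, $\frac12\le\psi'\le2$, and almost everywhere
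$$-p\,\psi''(s)=\psi'(s)^3\,\phi''(x+\psi(s))\,\mathbf 1_{\{|\psi(s)|<\rho\}}.\tag{6}$$

For $k\ge1$ put
$$z_k=k\varepsilon/p,\qquad r_k=\psi(z_k),\qquad l_k=-\psi(-z_k).$$
Thus $r_k$ and $l_k$ are the distances from $x$ at which the extended $\phi$ has risen or fallen by $k\varepsilon$. Both lie in $[z_k/2,2z_k]$.

The difference $w(x\pm z)-w(x)$ is a multiple of $\varepsilon$ and is at most $\phi(x\pm z)-\phi(x)$. So for $0<z<\rho$,
$$w(x+z)-w(x)\le\varepsilon\,\#\{k:r_k\le z\},\qquad w(x-z)-w(x)+\varepsilon\le-\varepsilon\,\#\{k:l_k<z\}.$$
Add these inequalities and integrate against $K_n$. With oriented integrals and $h=\alpha_n\varepsilon/p$, we get
$$N_n^\rho\le\varepsilon\sum_{k\ge1}\int_{r_k}^{l_k}K_n\mathbf 1_{(0,\rho)}\,dz=h\sum_{k\ge1}(kh)^2A_k\kappa_k.\tag{7}$$
Here $\kappa_k$ is the mean of $V''\mathbf 1_{(0,\alpha_n\rho)}$ between $\alpha_nr_k$ and $\alpha_nl_k$ (its value there if these points coincide), and
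$$A_k=\frac{p\,(l_k-r_k)}{z_k^2}=\int_{-z_k}^{z_k}\frac{z_k-|s|}{z_k^2}\,\big(-p\,\psi''(s)\big)\,ds$$
is a weighted mean of (6).

The right side of (7) equals $\int_0^\infty G$, where $G=(kh)^2A_k\kappa_k$ on $[kh,(k+1)h)$ and $G=0$ on $(0,h)$. For $y\in[kh,(k+1)h)$, both $\alpha_nr_k$ and $\alpha_nl_k$ are at least $kh/2\ge y/4$. Therefore
$$|G(y)|\le8\,\|\phi''\|_{L^\infty(J)}\;y^2\,W(y/4)\,\mathbf 1_{\{y<4\alpha_n\rho\}}.\tag{8}$$
Integrating (8) gives (a).

In (b), $h\to h_0=\beta/|\varphi'(0)|$ and $\alpha_n\rho\to\infty$. Fix $y$ and let $k=\lfloor y/h\rfloor$. Then $z_k\le y/\alpha_n\to0$. So, when $k\geq1$, (6) gives $A_k\to\varphi''(0)$, $r_k/z_k\to1$ and $l_k/z_k\to1$. Hence $G\to\varphi''(0)F_{h_0}$ almost everywhere. Dominated convergence, with the bound (8), gives (b). ∎

**Corollary 4 (quartics).** *Let $\phi(x)=\theta(x-x_0)^4$ with $\theta>0$. Let $u_n(t,\cdot)-\phi$ be maximal at $x$, and put $d=|x-x_0|$. Then $\theta d^4\le2$ and*
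$$|\phi'(x)|\,(M_n+U')(t,x)\le Cd,$$
*where $C$ is independent of $n$, $t$ and $x$.*

*Proof.* Comparing $x$ with $x_0$ gives $\theta d^4\le2$. Assume $d>0$. Lemma 3(a) applies with $\rho=d/5$ and gives $N_n^\rho\le C$. We also have
$$\Delta_zu_n\le\min(\Delta_z\phi,4)\le C\min(z^2,1),$$
and $\varepsilon\le Cd^{-2}\min(z^2,1)$ for $z\ge\rho$. So $T_n^\rho\le Cd^{-2}$ by (3). Finally, $|U'(x)|\le C$ and $|\phi'(x)|=4\theta d^3$. ∎

## 4. Passing to the limit

On $\overline Q$ define
$$\overline u(t,x)=\limsup_{n\to\infty,\ (s,y)\to(t,x)}u_n(s,y),$$
and define $\underline u$ in the same way with $\liminf$.

**Proposition 5.** *The function $\overline u$ is a subsolution, $\underline u$ is a supersolution, and $\overline u(0,\cdot)\le u^\circ\le\underline u(0,\cdot)$.*

*Proof.* The substitution $(b,U)\mapsto(-b,-U)$ preserves (1) and turns $\overline u$ into $-\underline u$. So it suffices to treat $\overline u$.

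*The initial datum.* Fix $x_0$ and $\eta>0$. Choose $\theta>0$ such that, for all large $n$,
$$u_n(0,x)\le u^\circ(x_0)+\eta+\theta(x-x_0)^4\qquad\text{for all }x.$$
Let $\phi=\theta(x-x_0)^4+\Lambda t$. By Corollary 4, for some $\Lambda$ independent of $n$, inequality (5) fails at every spatial maximum of $u_n-\phi$. Lemma 2 then forces $\mu(t)\le\mu(0)$ for all $t$. So $u_n\le u^\circ(x_0)+\eta+\phi$, and $\overline u(0,x_0)\le u^\circ(x_0)+\eta$.

*Touching points.* Let $\overline u-\phi$ attain its maximum, which we may take to be $0$, at $(\bar t,\bar x)\in Q$. Put
$$\tilde\phi=\phi+(t-\bar t)^2+(x-\bar x)^4,\qquad \mu_n(t)=\max_x(u_n-\tilde\phi)(t,x).$$
Since $\phi\ge-1$, Lemma 2 applies to $\tilde\phi$.

Suppose that, along some subsequence, $t_n\in[\bar t/2,2\bar t]$ and $\liminf(u_n-\tilde\phi)(t_n,x_n)\ge0$. Then $(t_n,x_n)\to(\bar t,\bar x)$, because $x_n$ is bounded and $\overline u-\tilde\phi\ge0$ at every limit point. In particular, $\limsup\mu_n(\bar t/2)<0$.

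On the other hand, the definition of $\overline u$ gives a subsequence and times $s_n\to\bar t$ with $\liminf\mu_n(s_n)\ge0$. Apply Lemma 2 on $[\bar t/2,s_n]$ with heights $c_n\to0$. We obtain spatial maximum points $(t_n,x_n)$ of $u_n-\tilde\phi$ at which (5) holds for $\tilde\phi$, and
$$(t_n,x_n)\to(\bar t,\bar x),\qquad u_n(t_n,x_n)\to\overline u(\bar t,\bar x).\tag{9}$$

*Condition (S2).* Here $\theta\ge0$, because $\phi$ is bounded below. Corollary 4, with $\theta+1$ in place of $\theta$, gives $\tilde\phi_t(t_n,x_n)\le C|x_n-\bar x|\to0$.

*Condition (S1).* Let $p=\phi_x(\bar t,\bar x)\ne0$. By (5),
$$\phi_t(\bar t,\bar x)\le|p|\,\big(\limsup M_n(t_n,x_n)+U'(\bar x)\big).$$
For every small fixed $\rho$, Lemma 3 applies to $\tilde\phi(t_n,\cdot)$ once $n$ is large.

In the local regime,
$$T_n^\rho\le5\int_\rho^\infty K_n\le5\rho^{-2}\int_{\alpha_n\rho}^\infty y^2V''(y)\,dy\to0 .$$
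So Lemma 3(b) gives $\limsup M_n\le\sigma(\beta/|p|)\,\phi_{xx}(\bar t,\bar x)$, which is (S1).

In the nonlocal regime, $K_n\to V_\alpha''$ in $L^1(\rho,\infty)$, since these nonnegative functions converge pointwise and their integrals converge. By (9), $\limsup\Delta_zu_n(t_n,x_n)\le\Delta_z\overline u(\bar t,\bar x)$. Lemma 3(a) and Fatou's lemma give
$$\limsup M_n\le C\,\omega(2\alpha\rho)+\int_\rho^\infty\Delta_z\overline u(\bar t,\bar x)\,V_\alpha''(z)\,dz ,$$
with $C$ independent of small $\rho$. Letting $\rho\to0$ gives (S1). ∎

## 5. Comparison

We use the following consequence of the theorem on sums [CIL, Theorem 3.2].

> Let $u$ be upper semicontinuous, $v$ lower semicontinuous and $\Psi$ of class $C^2$. Suppose $u(\xi)-v(\zeta)-\Psi(\xi,\zeta)$ has an interior local maximum at $(\hat\xi,\hat\zeta)$. For each $\delta>0$ there are symmetric matrices $\mathbf X,\mathbf Y$ with
> $$\operatorname{diag}(\mathbf X,-\mathbf Y)\le D^2\Psi+\delta I$$
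> and the following property. The pair $(D_\xi\Psi,\mathbf X)$ is a limit of gradients and Hessians of quadratic polynomials that touch $u$ locally from above at points tending to $\hat\xi$. The same holds for $(-D_\zeta\Psi,\mathbf Y)$, with $v$ touched from below near $\hat\zeta$.

For bounded functions, adding a large quartic makes such a touching global without changing the gradient or the Hessian.

**Proposition 6.** *Let $u$ be a subsolution and $v$ a supersolution. Suppose $u(0,\cdot)\le u^\circ\le v(0,\cdot)$, with $u^\circ$ bounded and uniformly continuous. Then $u\le v$.*

*Proof.* **Step 1: for smooth $\phi$, (S1) also holds when $\phi_x=0$, with right side $0$.** This is a variant of an observation of Barles and Georgelin [BG].

Let $g(t)=\phi_t(\bar t,\bar x)(t-\bar t)+B(t-\bar t)^2$. Since $u$ is bounded, $u-g(t)-B(x-\bar x)^2$ has a strict global maximum at $(\bar t,\bar x)$ for large $B$. The function $q_\eta(z)=z^4/(z^2+\eta^2)$ satisfies
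$$|q_\eta-z^2|\le\eta^2,\qquad q_\eta\le z^4/\eta^2,\qquad|q_\eta''|\le C,\qquad q_\eta'(z)=0\iff z=0 .$$
So $u-g(t)-Bq_\eta(x-\bar x)$ has global maximum points $(t_\eta,x_\eta)\to(\bar t,\bar x)$ as $\eta\to0$.

If $x_\eta=\bar x$, then (S2) with $\theta=B/\eta^2$ gives $g'(t_\eta)\le0$. Otherwise (S1) applies, with $X\le C$ and slope $p_\eta=Bq_\eta'(x_\eta-\bar x)\to0$. It gives $g'(t_\eta)\le Ca(p_\eta)+C|p_\eta|$. In either case $\phi_t(\bar t,\bar x)\le0$ follows. The statement for supersolutions follows by symmetry.

**Step 2: doubling the variables.** Suppose $(u-v)(t_0,x_0)=4\eta>0$. Choose $\gamma,\theta>0$ with $\gamma t_0\le\eta$ and
$$u^\circ(x)-u^\circ(y)\le\eta+\theta(x-y)^4\qquad\text{for all }x,y.$$
Let $\chi(x)=\log(1+x^2)$. Then $|\chi'|\le1$, $|\chi''|\le2$, and $\chi'U'$ is bounded. For small $\delta>0$ and $j\ge1$, maximize $u(t,x)-v(s,y)-\Psi$ over $\overline Q\times\overline Q$, where
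$$\Psi=\theta e^{4Lt}(x-y)^4+\gamma t+\delta\chi(x)+j(t-s)^2 .$$

The maximum is at least $2\eta$. So at a maximum point, $t$ and $|x-y|$ are bounded independently of $\delta$ and $j$. For fixed $\delta$ and $j\to\infty$, the maximum points stay bounded and $t-s\to0$. If $ts=0$ for infinitely many $j$, semicontinuity would give $2\eta\le u^\circ(x)-u^\circ(y)-\theta(x-y)^4$ at a limit point, which is false. So we can fix $j=j(\delta)$ with $t,s>0$.

At this maximum point put
$$q=-\Psi_y=4\theta e^{4Lt}(x-y)^3,\qquad p=\Psi_x=q+\delta\chi'(x).$$
Both are bounded as $\delta\to0$. We claim that
$$\Psi_t\le a(p)X+U'(x)|p|,\qquad-\Psi_s\ge a(q)Y+U'(y)|q|\tag{10}$$
for some $X,Y$ such that, as $\delta\to0$,
$$X\le C_1,\qquad Y\ge-C_1,\qquad X\le Y+o(1).\tag{11}$$
Infinite values are allowed, with $0\cdot\infty=0$.

In the nonlocal regime, take $X=\mathcal I[u](t,x)$ and $Y=\mathcal I[v](s,y)$. Then (10) follows from (S1) and Step 1. Shift $x$, then $y$, then both, by $\pm z$. Maximality and boundedness give
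$$\Delta_zu\le C\min(z^2,1),\qquad\Delta_zv\ge-C\min(z^2,1),\qquad\Delta_zu\le\Delta_zv+\min(2\delta z^2,C).$$
Integrating against $V_\alpha''$ gives (11), by dominated convergence.

In the local regime, let $X$ and $Y$ be the spatial diagonal entries of $\mathbf X$ and $\mathbf Y$. Then (10) follows from (S1), Step 1 and the continuity of $a$ and $U'$. The matrix inequality, in the same three directions, gives
$$X\le\Psi_{xx}+\delta,\qquad-Y\le\Psi_{yy}+\delta,\qquad X-Y\le\delta\chi''(x)+2\delta .$$
This proves (11).

Now put $A=\min(Y,C_1)$. Then $|A|\le C_1$, $X\le A+o(1)$ and $Y\ge A$. Subtracting the inequalities in (10) gives
$$\gamma+L|x-y||q|=\Psi_t+\Psi_s\le\big(a(p)-a(q)\big)A+o(1)+L|x-y||q|+\delta\,|\chi'(x)U'(x)| .$$
Since $a$ is continuous and $|p-q|\le\delta$, letting $\delta\to0$ gives $\gamma\le0$, a contradiction. ∎

**Proof of Theorem 1, part 2.** Propositions 5 and 6 give $\overline u\le\underline u$. Hence $u:=\overline u=\underline u$ is a continuous solution, and $u_n\to u$ locally uniformly on $\overline Q$. Proposition 6 also gives uniqueness. Constants are solutions, so $\inf u^\circ\le u\le\sup u^\circ$, and therefore $\|u\|_\infty=\|u^\circ\|_\infty$. ∎

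## 6. Well-posedness of the particle system

We now prove part 1 of Theorem 1. Discard the neutral particles, and let $x_1<\dots<x_N$ solve (1) on its maximal interval $[0,\tau)$. No charge can change before $\tau$, because each charged particle is alone at its position. Suppose $\tau<\infty$, and put $d_i=x_{i+1}-x_i$.

**Like charges stay apart.** Let $d(t)$ be the smallest gap between two neighbouring positive particles, if such a pair exists, and suppose $d=d_i$. An open interval of length $d$ contains no two neighbouring positive particles, so its total charge is at most $1$. Thus
$$u_n(x+d)\le u_n(x)+\varepsilon\ \text{ for a.e. }x,\qquad u_n(x_i+d)=u_n(x_i)+\varepsilon .$$
It follows that $\Delta_zu_n(x_{i+1})\le\Delta_zu_n(x_i)$ for almost every $z$, and (4) gives $\dot d_i\ge-Ld$. Since $d$ is a minimum of finitely many $C^1$ functions,
$$d(t)\ge e^{-Lt}d(0).\tag{12}$$
The same holds for negative particles. So there is $r>0$ such that, on $[0,\tau)$, neighbours closer than $r$ have opposite signs.

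**The positions converge at $\tau$.** Write $\dot x_i=P_i^+-P_i^--b_iU'(x_i)$, where
$$P_i^\pm=-\varepsilon\sum_{\pm(j-i)>0}b_ib_j\,f(|x_j-x_i|).$$
The terms with $|x_j-x_i|<r$ alternate in sign, do not increase in size, and begin with a nonnegative term. The remaining terms total at most $f(r)$ in absolute value. Hence
$$-f(r)\le P_i^+,\ P_{i+1}^-\le\varepsilon f(d_i)+f(r),\qquad P_N^+=P_1^-=0 .$$
In particular, $\dot x_N\le f(r)+|U'(x_N)|$ and $\dot x_1\ge-f(r)-|U'(x_1)|$. By Gronwall's lemma the positions stay bounded. Consequently, for some $C>0$,
$$\dot d_i\ge-2\varepsilon f(d_i)-C.\tag{13}$$
So $t+\int_0^{d_i(t)}(2\varepsilon f(z)+C)^{-1}dz$ is bounded and nondecreasing, and $d_i$ has a limit as $t\uparrow\tau$. Since $f$ is odd, $\sum_ix_i$ has bounded derivative and also has a limit. Hence every $x_i$ converges.

**Restarting.** By maximality of $\tau$, some particles meet at time $\tau$. Those meeting at one point have alternating signs, so their total charge is $0$ or $\pm1$. The definition of a solution then leaves no survivor, or exactly one with that charge. Only the survivor's label is free. Restart (1) from this configuration. Each restart removes at least two charges, so there are at most $n/2$ restarts. This completes the proof of Theorem 1. ∎

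## Appendix A. Theorem 1 contains [vM, Theorem 5.1]

**Hypotheses.** Assumptions 2.3 and 3.1 of [vM] imply that $V''$ is nonnegative and nonincreasing, so $W=V''$. They also give $V^{(k)}(\infty)=0$ for $k\le4$ and $\int_0^\infty y^5|V^{(5)}|<\infty$. For $k\le4$ we have $|V^{(k)}(y)|\le\int_y^\infty|V^{(k+1)}|$, so Tonelli's theorem gives
$$\int_0^\infty y^k|V^{(k)}|\,dy\le\frac1{k+1}\int_0^\infty y^{k+1}|V^{(k+1)}|\,dy .$$
Thus $\omega(\infty)<\infty$, and (H) holds.

**Equations.** The regimes $m=1,2,3$ of [vM] are the nonlocal regime, the case $\beta=0$ and the case $\beta>0$. From $V(y)=\int_y^\infty(z-y)V''(z)\,dz$ we get $\sigma(0)=\|V\|_{L^1(\mathbb R)}$. So $a(p)=\|V\|_{L^1}|p|$ if $\beta=0$, and $a(p)=\beta^3p^{-2}\sum_kk^2V''(k\beta/p)$ if $\beta>0$. These are the coefficients $f_2$ and $f_3$ of [vM].

**Definitions.** For $m=3$, [vM] uses $C^3$ test functions. This makes no difference, since Proposition 5 allows all $C^2$ test functions and Proposition 6 uses only smooth ones.

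For $m=1$, [vM] replaces $\Delta_zu$ by $\Delta_z\phi$ for $z<\rho$ in (S1). Our inequality implies that one, because $\Delta_zu\le\Delta_z\phi$. For the converse, normalize $\phi=u$ at $(\bar t,\bar x)$. Take uniformly bounded smooth functions $w_j\ge u$ converging pointwise to $u$. Take a cutoff $0\le\zeta(x)\le1$, equal to $1$ near $\bar x$ and supported in $|x-\bar x|<r<\rho$. Testing with $\zeta\phi+(1-\zeta)w_j$ and letting $j\to\infty$ gives the inequality of [vM] with $r$ in place of $\rho$. Letting $r\to0$ gives (S1).

## Appendix B. The further properties in [vM, Theorem 2.7]

Besides well-posedness, that theorem lists five properties of trajectories at fixed $n$. The proof above does not depend on this appendix. We derive them for completeness; the arguments for (ii)–(v) are condensed from [vM].

The assumptions there are that $U'$ is Lipschitz and $f$ is odd. On $(0,\infty)$, $f$ is $C^2$, nonnegative, nonincreasing and convex. Moreover $z|f'(z)|\to\infty$ as $z\downarrow0$, and $f(z)\le Cz^{-1-\nu}$ on $(0,1)$ for some $\nu>-1$. Section 6 still applies if $f(\infty)>0$, since this constant only adds $2\varepsilon f(\infty)\ge0$ to $\dot d_i$ in the proof of (12).

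**(i)** *On $[0,T]$, like neighbours stay a positive distance apart.* Apply (12) between consecutive collision times.

**(ii), (iii)** *For some $c,C>0$, the gap between opposite neighbours at time $t_0$ is at least $(c-C(t-t_0))^{1/(2+\nu)}$ on $[t_0,t_0+c/C]$. The gap between neighbours that collide at $\tau$ is at most $C(\tau-t)^{1/(2+\nu)}$ on $[0,\tau]$.*

Between collision times, (13) gives $\frac d{dt}d_i^{2+\nu}\ge-C$. For (ii), integrate forwards, enlarging $C$ so that $t_0+c/C$ precedes the next collision. For (iii), integrate backwards from $\tau$, and use boundedness away from $\tau$.

**An estimate for groups.** Consider an alternating group $x_k<\dots<x_\ell$ in a bounded region, at a fixed distance from the other charged particles. Let $D=x_\ell-x_k$. The internal forces sum to zero, so the mean position has bounded speed.

The internal forces on $x_k$ and $x_\ell$ point inwards, as one sees by pairing consecutive terms. For a group of even size, each is at least $\varepsilon f(D)$. For odd size, convexity bounds them below by $\varepsilon|f'(D)|(d_{k+1}+d_{k+3}+\cdots)$ and $\varepsilon|f'(D)|(d_k+d_{k+2}+\cdots)$, where the sums run over gaps within the group. Thus
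$$\dot x_k\ge-C,\qquad\dot x_\ell\le C,\qquad\dot D\le C-\varepsilon\min\{f(D),D|f'(D)|\}\ \text{ if }\ell>k.\tag{14}$$
The minimum tends to $\infty$ as $D\to0$, since $f(D)\ge D|f'(2D)|$.

**(iv)** *Suppose $z|f'(z)|\ge cz^{-1-\nu'}$ near $0$, with $\nu'>-1$. Just before a collision at $(\tau,y)$, the outermost colliding particles lie on opposite sides of $y$, at distance greater than $c'(\tau-t)^{1/(2+\nu')}$ from it.*

By (14), $\frac d{dt}D^{2+\nu'}\le-c_1<0$ near $\tau$, so $D\ge(c_1(\tau-t))^{1/(2+\nu')}$. Both outermost particles are at least $D/n$ from the mean position. The mean is within $C(\tau-t)=o(D)$ of $y$.

**(v)** *Perturb the initial positions and, in the supremum norm, the force $U'$. As the perturbation vanishes, after relabelling, the positions converge uniformly on each closed interval between collision times. On compact subsets of its interior the charges eventually agree.*

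Before the first collision time this is ordinary continuous dependence. Suppose it is known before a collision time $\tau$, and group the charged particles by their position $y$ at time $\tau$. Given a small $h>0$, choose $t_0\in(\tau-h,\tau)$ at which each group lies in $(y-h,y+h)$. For small perturbations the perturbed group lies there too.

Annihilation keeps a group alternating and does not enlarge the convex hull of its charged members. So by (14), in both systems each group stays within $O(h)$ of $y$ during $[t_0,t_0+2h]$. In particular the groups stay separated. Also $\dot D\le-1$ while two members are charged. At time $t_0+2h$, each group therefore has at most one charged member, which carries its total charge.

Relabel within groups so that the survivors agree. For any $t_1>\tau$ before the next collision, the unperturbed survivors are uniformly separated on $[\tau,t_1]$. By Gronwall's lemma, the two systems differ by $O(h)+o(1)$ on $[t_0,t_1]$, and their charges agree on $[t_0+2h,t_1]$. Since $h$ is arbitrary, (v) follows by induction over the collision times.
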